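\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\paragraph{#1.}}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim:} #1\par\smallskip\noindent}

\title{Robust Flows over Time:\\ Approximation Algorithms and Hardness Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the robust maximum flow over time problem, flow is committed to paths and dispatch times before an adversary delays up to $\Gamma$ edges. The goal is to maximize the amount that still meets a deadline $T$. We determine for which fixed $\Gamma$ this problem can be approximated within a constant factor: unless $\mathrm{P}=\mathrm{NP}$, this is possible for $\Gamma=1$ and for no larger value.

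For $\Gamma=1$ we give a polynomial-time $(4+\eps)$-approximation for arbitrary networks and delays, and a polynomial-time approximation scheme if delayed edges fail completely. Neither the deadline nor the capacities are relaxed. For every $\Gamma\ge2$, approximation within a factor $c\log m$ is NP-hard, where $m$ is the number of edges and $c>0$ is a constant. For every $\Gamma\ge10$, even a factor $2^{\log^{1-\eps}m}$ is out of reach in acyclic networks, unless NP has quasi-polynomial time algorithms. This separates the problem from its static counterpart, which has a constant-factor approximation for every fixed $\Gamma$.
\end{abstract}

\section{Introduction}

Flows over time describe transportation in networks whose edges take time to traverse. If all travel times are known, the classical algorithm of Ford and Fulkerson \cite{FF} maximizes the flow that reaches a destination before a deadline. Its solution is \emph{temporally repeated}: it feeds a few paths at constant rates for as long as they lead to the destination in time. See \cite{Sku} for an introduction.

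Travel times are seldom known exactly. Gottschalk, Koster, Liers, Peis, Schmand and Wierz \cite{GKL} therefore combined flows over time with the uncertainty model of Bertsimas and Sim \cite{BS}. A planner fixes paths and dispatch times, and up to $\Gamma$ edges are then delayed. Flow can neither wait nor be rerouted, and the capacities must hold in every scenario. Their paper asks what can be computed when $\Gamma$ is a constant, in particular when $\Gamma=1$. It also asks whether solutions of polynomial size can come close to the optimum, and whether they can be found efficiently. Exact optimization has since been shown to be NP-hard for $\Gamma=1$ \cite{BKLW}. This leaves the question of approximation, which is the subject of this paper.

\head{Related Work}
Gottschalk et al.\ bound the optimality gap of temporally repeated flows by $O(\eta k\log T)$, where $\eta$ and $k$ are parameters of the instance. They compute an optimal temporally repeated flow in polynomial time if no path exceeds the deadline in any scenario. Biefel, Kuchlbauer, Liers and Waldm\"uller \cite{BKLW} prove the NP-hardness result just mentioned and propose less conservative models. To our knowledge, no polynomial-time algorithm with a guarantee independent of the instance was known for any $\Gamma\ge1$.

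In the static robust flow problem, $\Gamma$ edges fail and there are no travel times. It is solvable in polynomial time for $\Gamma=1$ \cite{ACN}. It is NP-hard if $\Gamma$ is part of the input \cite{DM} and, by a recent result of Matuschke \cite{Mat}, for every fixed $\Gamma\ge2$. It can always be approximated within a factor $\Gamma+1$ \cite{BaS}; see also \cite{BNO}. Matuschke's reduction passes through a multicommodity problem and through an adversary with a restricted choice of scenarios. Our reductions use these two intermediate steps as well, but realize them by travel times, which lets them preserve unbounded gaps.

For flows over time without uncertainty, Fleischer and Skutella \cite{FS} obtain approximation schemes by rounding travel times and smoothing the resulting flow. They also show that waiting does not reduce the cost of a single-commodity flow. We build on both ideas. Their schemes extend the deadline by a factor $1+\eps$. This gives no guarantee for our objective, which can jump from zero to a positive value when $T$ grows by one. Hall, Hippler and Skutella \cite{HHS} prove hardness results for multicommodity flows over time, including the variant with simple paths and no waiting.

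\head{Our Contribution}
Table~\ref{tab} summarizes the results. Together they show that, unless $\mathrm P=\mathrm{NP}$, the problem with fixed $\Gamma\ge1$ has a constant-factor approximation if and only if $\Gamma=1$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & static robust flow & robust flow over time\\
\midrule
$\Gamma=1$, failures & poly time \cite{ACN} & approximation scheme (Thm.~\ref{thm:alg})\\
$\Gamma=1$, arbitrary delays & -- & factor $4+\eps$ (Thm.~\ref{thm:alg})\\
fixed $\Gamma\ge2$ & factor $\Gamma+1$ \cite{BaS} & no factor $c\log m$ (Thm.~\ref{thm:two})\\
fixed $\Gamma\ge10$ & factor $\Gamma+1$ \cite{BaS} & no factor $2^{\log^{1-\eps}m}$ (Thm.~\ref{thm:ten})\\
\bottomrule
\end{tabular}
\caption{Approximability for fixed $\Gamma$. The third row assumes $\mathrm P\ne\mathrm{NP}$, and the fourth assumes that NP has no quasi-polynomial time algorithms. Both hold for failures alone.}
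\label{tab}
\end{table}

The algorithm for $\Gamma=1$ outputs an explicit list of polynomially many paths and dispatch intervals. It has to go beyond temporally repeated flows, which can lose a factor $\Omega(m)$ already in this case (Proposition~\ref{prop:tr}). Three observations make it work. With one delay, the objective is linear in the edge flows up to a factor two, so waiting does not help. The slack needed for rounding can be gained by splicing flow paths at an edge of small capacity, rather than by moving the deadline. Finally, every scenario is either easy to serve or confines the useful flow to a few short time windows.

With two failures, the adversary can keep many commodities apart in the same network. Waiting then helps by a logarithmic factor, and it is NP-hard to decide whether a simple path can imitate it. With ten failures, the adversary can be confined to a prescribed list of scenarios, and the planner is forced to play a two-prover game.

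\head{Outline}
Section~\ref{sec:model} presents the model. Section~\ref{sec:hard} contains the hardness results, and Section~\ref{sec:alg} the algorithm. The two can be read independently. Section~\ref{sec:open} lists open problems.

\section{Modeling Robust Flows over Time}\label{sec:model}

\head{Nominal Flows over Time}
A network consists of a digraph $G=(V,E)$ with $m$ edges, a source $s$ and a destination $d$, positive integer capacities $u_e$, nonnegative integer travel times $\tau_e$, and an integer time horizon $T$. Numbers are encoded in binary. Parallel edges are allowed. We may assume that no edge enters $s$ or leaves $d$.

A \emph{timed walk} is an $s$-$d$-walk $(e_1,\dots,e_h)$ with integer entry times $t_1,\dots,t_h$ such that
\[
t_1\ge0,\qquad t_{i+1}\ge t_i+\tau_{e_i},\qquad t_h+\tau_{e_h}<T .
\]
We call $t_1$ its \emph{dispatch time} and $t_h+\tau_{e_h}$ its \emph{arrival time}. It is \emph{straight} if it never waits, that is, if $t_{i+1}=t_i+\tau_{e_i}$ for all $i$.

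A \emph{flow} assigns nonnegative amounts to finitely many timed walks. The \emph{load} of $e$ at time $t$ is the total amount entering $e$ at that time. A flow is \emph{nominally feasible} if no load exceeds the capacity of its edge. A \emph{path flow} is a flow that uses only straight simple paths. Solutions to the robust problem are path flows; other flows only occur in our proofs.

\head{$\Gamma$-Robust Flows over Time}
Each edge has a possible delay $\Delta_e\in\mathbb Z_{\ge0}$, and is called \emph{uncertain} if $\Delta_e>0$. A \emph{scenario} is a set $Z$ of at most $\Gamma$ edges. It raises the travel time of each $e\in Z$ to $\tau_e+\Delta_e$. The flow keeps its paths and dispatch times and still does not wait. A path flow is \emph{feasible} if, in every scenario, all loads at times $t<T$ respect the capacities. Its \emph{value in $Z$} is the amount that arrives before $T$ in this scenario. Its \emph{robust value} is the minimum over all scenarios. We write $\OPT$ for the largest robust value of a feasible path flow.

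This is the model of \cite{GKL}. It is stated there in continuous time, where an amount dispatched at time $\theta$ becomes a rate during $[\theta,\theta+1)$. By \cite[Proposition~1]{GKL}, averaging a continuous solution over the unit intervals preserves feasibility and robust value, so the two versions are equivalent. A solution is encoded by \emph{triples}, each consisting of a path, a rate and a dispatch interval.

An edge with $\Delta_e\ge T$ is called \emph{unreliable}, and it \emph{fails} if it is delayed. In a \emph{failure instance}, all uncertain edges are unreliable. This is the case $\Delta\in\{0,\infty\}$ of \cite{GKL}. Failures only remove load before time $T$, so in a failure instance every nominally feasible path flow is feasible.

\head{Temporally Repeated Flows}
A temporally repeated flow assigns rates to simple paths, such that the rates of the paths through any edge $e$ sum to at most $u_e$. It feeds each path $P$ at its rate during $[0,T-\tau(P))$. Such a flow is feasible in every scenario. By \cite{FF}, for each single scenario one can compute a temporally repeated flow with value at least $\OPT$ in that scenario. Averaging these flows gives an $(m+1)^\Gamma$-approximation. The next example shows that the dependence on $m$ cannot be avoided within this class.

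\begin{proposition}\label{prop:tr}
For every $r\ge1$, there is a failure instance with $\Gamma=1$ and $3r+1$ edges in which $\OPT\ge1$, while every temporally repeated flow has robust value at most $1/r$.
\end{proposition}

\begin{proof}
Take a chain $s=x_0,x_1,\dots,x_r=d$ of unreliable edges with travel time zero, and an edge $(a,b)$ with capacity one and travel time zero. For $i=1,\dots,r$, add $(x_{i-1},a)$ with travel time $r-i$ and $(b,x_i)$ with travel time $i$. All edges except $(a,b)$ have capacity $r$, and $T=r+1$.

If $(x_{i-1},x_i)$ fails, a surviving path leaves the chain at some $x_{i_1-1}$ and returns at some $x_{i_2}$ with $i_1\le i\le i_2$. Its length is $r-i_1+i_2$. Hence only the path $P_i$ with $i_1=i_2=i$ is on time, and only with dispatch time zero. The paths $P_i$ enter $(a,b)$ at distinct times, so each can carry one unit. In a temporally repeated flow, their rates sum to at most one.
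\end{proof}

Chains with graded exits of this kind are familiar from lower bounds for replacement paths \cite{VW}. They are the basic device of the next section.

\section{Complexity of Approximating Robust Flows over Time}\label{sec:hard}

Both reductions produce failure instances whose numbers are polynomially bounded in $m$. In their descriptions, an edge has travel time zero and is not uncertain unless stated otherwise.

It suffices to treat $\Gamma=2$ and $\Gamma=10$, respectively. Indeed, the thresholds in both reductions are at most one. To raise $\Gamma$ by one, add an unreliable edge $(s,d)$ of capacity one. Sending flow along it gives value at least one in every scenario that spares it, and the remaining scenarios correspond to those of the original instance.

\subsection{Two Failures}

\begin{theorem}\label{thm:two}
There is a constant $c>0$ such that, for every fixed $\Gamma\ge2$, it is NP-hard to approximate $\OPT$ within a factor $c\log m$, even on failure instances.
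\end{theorem}

\begin{proof}
Given a digraph $D$ with four distinct vertices $a,a',b,b'$, it is NP-hard to decide whether $D$ contains an $a$-$a'$-path and a $b$-$b'$-path that are vertex-disjoint \cite{FHW}. Let $n=2^L\ge4$ be the smallest power of two that is at least the number of vertices plus edges of $D$. We construct an instance with $\OPT\ge1$ if the two paths exist, and $\OPT\le2/L$ otherwise.

\emph{The line.} Take edges $e_t=(v_t,w_t)$ of capacity one for $t=0,\dots,n-1$. For $t\ge1$, add the edge $(w_t,v_{t-1})$, so that the line is traversed in decreasing order of $t$. Parallel to this edge, insert a private copy of $D$ with edges $(w_t,a)$, $(a',b)$ and $(b',v_{t-1})$. The travel time of $(a',b)$ is the largest power of two that divides $t$. We say that a path \emph{pauses} if it uses such an edge. A simple path can pause if and only if $D$ contains the two disjoint paths.

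\emph{The commodities.} A \emph{dyadic interval} is a set of integers $I=[\alpha,\alpha+2h)\subseteq[0,n)$, where $h\ge1$ is a power of two and $2h$ divides $\alpha$. A \emph{commodity} is a dyadic interval together with an offset $o\in\{0,\dots,h-1\}$. There are $K=Ln/2$ commodities. Number them $1,\dots,K$, and denote the data of commodity $j$ by $I_j,\alpha_j,h_j,o_j$.

\emph{The chains.} Take two chains $s=x_0,\dots,x_K=d$ and $y_0,\dots,y_K$ of unreliable edges $X_i=(x_{i-1},x_i)$ and $Y_j=(y_{j-1},y_j)$. For $1\le i,j\le K$, add the following edges.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\toprule
edge & travel time & edge & travel time\\
\midrule
$(x_{i-1},y_0)$ & $(K-i)n$ & $(y_{j-1},v_{\max I_j})$ & $(K-j)n+\alpha_j$\\
$(y_K,x_i)$ & $in$ & $(w_{\min I_j},y_j)$ & $jn+n-\alpha_j-2h_j$\\
\bottomrule
\end{tabular}
\end{center}
All edges other than the $e_t$ have capacity $K^2+2$. We set $T=(2K+1)n$.

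\claim{Let $P$ be a simple $s$-$d$-path with $\tau(P)<T$ that avoids $X_i$ and $Y_j$. Then $P$ has the form
\[
x_0,\dots,x_{i-1},\;y_0,\dots,y_{j-1},\;v_{\max I_j},\dots,w_{\min I_j},\;y_j,\dots,y_K,\;x_i,\dots,x_K .
\]}
The first chain can only be left towards $y_0$ and entered from $y_K$. So $P$ leaves it exactly once, at some $x_{i_1-1}$, and returns at some $x_{i_2}$ with $i_1\le i\le i_2$. These two edges take time $(K-i_1+i_2)n$. Between $y_0$ and $y_K$, the path consists of edges of the second chain and of excursions through the line. An excursion from $y_{j_1-1}$ to $y_{j_2}$ takes time at least $(K-j_1+j_2)n\ge n$. One excursion must satisfy $j_1\le j\le j_2$. Since $\tau(P)<(2K+1)n$, we get $i_1=i_2$ and $j_1=j_2$, and there is no further excursion. This proves the claim.

Call such a path an \emph{$(i,j)$-path}. If it is dispatched at time $\theta$ and pauses for a total time $p$, it enters the line at time
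\begin{equation}\label{eq:enter}
(2K-i-j)n+\alpha_j+\theta ,
\end{equation}
and it is on time if and only if $\theta+p<2h_j$.

\claim{If the disjoint paths exist, then $\OPT\ge1$.}
For every pair $(i,j)$, dispatch one unit at time $o_j$ along an $(i,j)$-path that pauses exactly once, after the edge $e_{\alpha_j+h_j}$. This pause takes time $h_j$, so the unit is on time. In addition, dispatch one unit at time zero along the first chain, and one along $x_0,y_0,\dots,y_K,x_K$. A scenario either spares one of the two chains or equals some $\{X_i,Y_j\}$. In both cases a unit arrives.

Only the capacities of the edges $e_t$ need to be checked. By \eqref{eq:enter}, pairs with different sums $i+j$ use the line in disjoint periods of length $n$. Within a period, each commodity occurs at most once. Measure time from the start of the period. Commodity $j$ traverses the edges indexed by the upper half of $I_j$ at time $\alpha_j+o_j$, which lies in the lower half. It traverses the edges indexed by the lower half at time $\alpha_j+h_j+o_j$, which lies in the upper half. Thus, if it enters $e_t$ at time $t'$, then $I_j$ is the smallest dyadic interval containing $t$ and $t'$. The pair $(t,t')$ therefore determines $I_j$ and $o_j$, and the load is at most one.

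\claim{If the disjoint paths do not exist, then $\OPT\le2/L$.}
Consider a feasible solution with robust value $F$, and the $K$ scenarios $\{X_i,Y_j\}$ with $i+j=K+1$. Each of them requires $F$ units on its own $(i,j)$-paths. No path pauses. By \eqref{eq:enter}, flow that is on time traverses all edges indexed by $I_j$ at one and the same time $(K-1)n+t$, where $t\in I_j$. In particular, it enters $e_t$ at time $(K-1)n+t$. These $n$ pairs of an edge and a time have total capacity $n$. Hence $KF\le n$, which proves the claim.

The instance has $O(n^2)$ edges, so the gap $L/2$ is $\Omega(\log m)$.
\end{proof}

\subsection{Ten Failures}

The previous proof uses the requirement of \cite{GKL} that paths be simple. The next one works in acyclic networks, where this requirement is void.

\begin{theorem}\label{thm:ten}
Let $\Gamma\ge10$ be fixed. On acyclic failure instances, it is NP-hard to approximate $\OPT$ within any constant factor. For every $\eps>0$, there is no polynomial-time approximation within a factor $2^{\log^{1-\eps}m}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog}n})$.
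\end{theorem}

We start from a standard two-prover game. For some $\delta>0$, it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a $\delta$-fraction of the edges monochromatic \cite{Pet}. We may assume that there are no isolated vertices. A verifier picks a random edge and a random endpoint of it. The first prover receives the edge and answers with one of its six proper colorings. The second prover receives the endpoint and answers with a color. The verifier accepts if the answers agree. For graphs of the second kind, this happens with probability at most $1-\delta/2$. If $\ell$ independent rounds are played in parallel, Raz's theorem \cite{Raz} bounds the probability of winning all of them by $2^{-\gamma\ell}$, for a constant $\gamma>0$.

A \emph{test} is a pair of questions that can occur in the repeated game, together with a pair of accepted answers. Each pair of questions gives $6^\ell$ tests. A \emph{strategy} fixes an answer to every question of both provers. It \emph{passes} a test if it gives both answers of that test. We use two facts.
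\begin{enumerate}
\item[(a)] If the graph is 3-colorable, some random strategy passes every test with probability $6^{-\ell}$. To obtain it, fix a proper coloring and permute the colors independently and uniformly in each round. This randomization is in the spirit of Feige and Kilian \cite{FK}.
\item[(b)] For graphs of the second kind, every strategy passes at most a $2^{-\gamma\ell}6^{-\ell}$-fraction of the tests.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Number the tests $1,\dots,N$ and set $T=2N+3$.

\emph{The ladders.} For each question of each prover, with possible answers $1,\dots,r$, we build a ladder. It has vertices $a_1,\dots,a_r,b_1,\dots,b_r$ and edges $(a_i,b_i)$. It also has unreliable edges $A_1,\dots,A_r,B_1,\dots,B_r$, each with two new endpoints. For $i<r$, add edges from $a_i$ to the tail of $A_i$ and from the head of $A_i$ to $a_{i+1}$. For $i>1$, add edges from $b_{i-1}$ to the tail of $B_i$ and from the head of $B_i$ to $b_i$.

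The ladder has exactly $r$ paths from $a_1$ to $b_r$. The $i$-th contains $A_1,\dots,A_{i-1}$ and $B_{i+1},\dots,B_r$, and it is the only one that avoids both $A_i$ and $B_i$. We say that a test \emph{names} the edges $A_i$ and $B_i$ for each of its two answers, four edges in total.

Connect all ladders in series, from a vertex $s'$ to a vertex $d'$. Add the edge $e^*=(s,s')$ with capacity one, and the edge $(d',d)$ with travel time $T-1$. The paths from $s$ to $d$ in this part are called \emph{strategy paths}. They correspond to the strategies, and such a path avoids the four edges named by a test if and only if its strategy passes the test.

\emph{The chains.} Take two chains $p_0,\dots,p_N$ and $q_0,\dots,q_N$. For $j=1,\dots,N$, \emph{level} $j$ of a chain consists of three parallel unreliable edges from its vertex $j-1$ to its vertex $j$. Add the edges $(s,p_0)$, $(p_N,q_0)$ and $(q_N,d)$, and the following ones.
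\begin{center}
\begin{tabular}{lll}
\toprule
edge & travel time & for\\
\midrule
$(p_j,q_j)$ & $T-1$ & $0\le j\le N$\\
from $s$ to the tail of $z$ & $1$ & every unreliable ladder edge $z$\\
from the head of $z$ to $p_j$ & $2j$ & every edge $z$ named by test $j$\\
$(q_{j-1},d)$ & $T-2-2j$ & $1\le j\le N$\\
\bottomrule
\end{tabular}
\end{center}
All edges except $e^*$ have capacity $(m+1)^{10}+1$. The network is acyclic. A level is \emph{cut} if all three of its edges fail.

\claim{If the graph is 3-colorable, then $\OPT\ge6^{-\ell}$.}
Call a scenario \emph{harmless} if it spares a path of length less than $T$ that avoids $e^*$. For each harmless scenario, dispatch one unit along such a path. Also dispatch one unit along the strategy paths, distributed as in (a). All flow starts at time zero. There are at most $(m+1)^{10}$ scenarios, so this solution is feasible.

Consider a scenario that is not harmless. We show that the failing ladder edges are all named by a single test, which by (a) proves the claim. The paths
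\[
s,p_0,\dots,p_j,q_j,\dots,q_N,d\qquad(0\le j\le N)
\]
have length $T-1$, so the scenario blocks all of them. Taking $j=N$ and $j=0$ shows that each chain has a cut level. If three levels are cut in total, at most one ladder edge fails, and we are done because every unreliable ladder edge is named by some test.

Otherwise, exactly one level $i$ of the first chain and one level $i'$ of the second are cut. Taking $j=i'$ shows that $i\le i'$. Let $z$ be an edge named by test $i$. The path that goes from $s$ directly to $z$, and continues along $p_i,\dots,p_N,q_0,\dots,q_{i-1},d$, has length $T-1$ and meets no cut level. Hence $z$ fails. The two cut levels and the four edges named by test $i$ exhaust the budget of ten.

\claim{For graphs of the second kind, $\OPT\le2^{-\gamma\ell}6^{-\ell}$.}
Let $Z_j$ consist of level $j$ of both chains and the four edges named by test $j$. Let $P$ be a path with $\tau(P)<T$ that avoids $Z_j$. We show that $P$ is a strategy path. If $P$ contains $(d',d)$, all its other edges have travel time zero. It then starts with $e^*$ and is a strategy path.

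If $P$ contains an edge $(p_i,q_i)$, then again all other edges have travel time zero. So $P$ runs from $p_0$ to $p_i$ and from $q_i$ to $q_N$, and crosses level $j$ of one of the chains. This is impossible.

In the remaining case, $P$ contains $(p_N,q_0)$. It must enter the first chain from the head of a ladder edge $z$ at some $p_i$ with $i\ge j$. It must leave the second chain at some $q_{i'-1}$ with $i'\le j$. Then $T-2+2(i-i')\le\tau(P)\le T-1$, so $i=i'=j$. Thus $z$ is named by test $j$ and fails. But $z$ is the only edge entering its head, a contradiction.

Strategy paths have length $T-1$ and share $e^*$, so they deliver at most one unit in total. By (b), the average value of a feasible solution over $Z_1,\dots,Z_N$ is at most $2^{-\gamma\ell}6^{-\ell}$. This proves the claim.

For a graph on $n$ vertices, the instance has size $n^{O(\ell)}$ and gap $2^{\gamma\ell}$. Constant $\ell$ gives the first statement. The second follows by taking $\ell=\lceil\log^a n\rceil$ for a sufficiently large constant $a=a(\eps)$.
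\end{proof}

\section{Approximating Robust Flows under a Single Delay}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Let $\Gamma=1$ and fix $\eps>0$. In polynomial time, one can compute a feasible solution, given by polynomially many triples, with robust value at least $\OPT/(4+\eps)$. On failure instances, the robust value is at least $(1-\eps)\OPT$.
\end{theorem}

We first replace the value in each scenario by a score that is linear in the edge flows, and show that waiting does not improve scores. We then split the flow into classes according to the smallest capacity on its path. Each class is rounded to its own time grid, and one linear program of polynomial size treats all classes together. We assume that some edge is uncertain, since otherwise \cite{FF} applies.

\subsection{A Linear Relaxation}

For a flow $x$, let $|x|$ be its total amount. Let $x(e)$ be the total amount entering $e$, counted with multiplicity, and let $x[D]$ be the amount that arrives before time $D$. The \emph{score} of $x$ for an uncertain edge $z$ is
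\[
\Phi_z(x)=|x|-x(z)+x[T-\Delta_z].
\]
Let $\OPT'$ be the maximum of $\min_z\Phi_z(x)$ over all nominally feasible path flows $x$.

\begin{lemma}\label{lem:score}
We have $\OPT\le\OPT'$. If $x$ is a nominally feasible path flow with all scores at least $F$, then $x/2$ is feasible and has robust value at least $F/4$. In a failure instance, $x$ itself is feasible and has robust value at least $F$.
\end{lemma}

\begin{proof}
For a path flow, $|x|-x(z)$ is the amount that avoids $z$. Flow is on time in scenario $\{z\}$ if and only if it avoids $z$ or nominally arrives before $T-\Delta_z$. So the value in $\{z\}$ lies between $\Phi_z(x)/2$ and $\Phi_z(x)$. It equals $\Phi_z(x)$ if $\Delta_z\ge T$. The value without any delay is at least as large. Finally, the load of $e$ at time $t$ in scenario $\{z\}$ is at most the sum of its nominal loads at times $t$ and $t-\Delta_z$.
\end{proof}

A \emph{profit function} on flows is given by costs $c_e\ge0$ and a nonincreasing reward $r\colon\{0,\dots,T-1\}\to\mathbb R_{\ge0}$. Each unit of flow earns the reward at its arrival time and pays the costs of the edges it traverses. Scores are profit functions, and so are $-|x|$ and $-\sum_e x(e)$. The next lemma is a version of the theorem of Fleischer and Skutella \cite{FS} on waiting. We include a proof, which allows arbitrary positive real capacities.

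\begin{lemma}\label{lem:wait}
For every nominally feasible flow $x$ and all profit functions $\Psi_1,\dots,\Psi_q$, there is a nominally feasible flow $x'$ on straight walks with $\Psi_i(x')\ge\Psi_i(x)$ for all $i$.
\end{lemma}

\begin{proof}
The \emph{time-expanded network} has vertices $(v,t)$ for $0\le t<T$. For each edge $e=(v,w)$ and $0\le t<T-\tau_e$, it has an edge from $(v,t)$ to $(w,t+\tau_e)$. Flows on straight walks are the static flows in this network, up to cycles, whose removal does not decrease any profit. Hence the profit vectors dominated by those of such flows form a polyhedron that is closed downwards. A vector outside it is separated from it by nonnegative weights. Nonnegative combinations of profit functions are profit functions, so it suffices to treat a single function $\Psi$, given by $c$ and $r$.

By LP duality, the maximum profit on straight walks equals the minimum of
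\begin{equation}\label{eq:dual}
\sum_{e=(v,w)}u_e\sum_{0\le t<T-\tau_e}\bigl(\pi_w(t+\tau_e)-\pi_v(t)-c_e\bigr)^+
\end{equation}
over all potentials $\pi$ with $\pi_s=0$ and $\pi_d=r$. Replacing negative potentials by zero increases no term, so there is a minimizer $\pi\ge0$.

Now sort the values of each $\pi_v$ in nonincreasing order. This leaves $\pi_s$ and $\pi_d$ unchanged. For $\lambda\ge0$ and $e=(v,w)$, put $A_\lambda=\{t:\pi_w(t)>\lambda+c_e\}$ and $B_\lambda=\{t:\pi_v(t)>\lambda\}$. The inner sum in \eqref{eq:dual} equals
\[
\int_0^\infty\bigl|\{t\ge0: t+\tau_e\in A_\lambda,\ t\notin B_\lambda\}\bigr|\,d\lambda .
\]
The integrand is at least $(|A_\lambda|-\tau_e-|B_\lambda|)^+$, with equality if both sets are initial segments of $\{0,\dots,T-1\}$. Sorting preserves their sizes and makes them initial segments. Thus some minimizer is nonincreasing in time.

For this minimizer, sum the positive parts in \eqref{eq:dual} along any timed walk. Potentials do not increase while the walk waits, so the sum is at least its reward minus its cost. Since $x$ obeys the capacities, $\Psi(x)$ is at most \eqref{eq:dual}.
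\end{proof}

\subsection{Rounding without Extending the Deadline}

\head{Parameters}
Fix an integer $k\ge10$ and let $R=24k^2m^2$. The \emph{level} of an edge $e$ is $\lfloor\log_R u_e\rfloor$. Let $L$ be the largest level.

We first refine the time unit by multiplying $T$, all travel times and all delays by $N=6k^2m^3R^{L+k}$. In continuous time, this only multiplies all values by $N$. A solution of the refined instance is turned back by rescaling time and averaging over unit intervals, which replaces each triple by at most three. From now on we work in the refined instance.

If $\OPT'>0$, then $\OPT'\ge N/m$. Indeed, for every uncertain edge some path has a positive score when dispatched at time zero. All data are multiples of $N$, so the same holds for the dispatch times $0,\dots,N-1$. We can feed each of these paths at rate $1/m$.

Fix a target value $F\ge N/m$, and let $g=F/(6k^2m^2)\ge R^{L+k}$.

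\head{Classes}
There is one \emph{class} for each $j\in\{-k+1,\dots,L\}$. Its graph $G_j$ consists of the edges of level at least $j$. Those of level at most $j+k-1$ are \emph{slow} in class $j$. The classes overlap as in the shifting technique of Hochbaum and Maass \cite{HM}: every edge is slow in exactly $k$ of them. The time step of class $j$ is
\[
w_j=\lfloor g/R^{j+k}\rfloor,\qquad\text{so that}\qquad \frac{g}{2R^{j+k}}\le w_j\le\frac{g}{R^{j+k}}\quad\text{and}\quad w_j\ge1 .
\]
For an integer $D$, define the rounded deadline $D^{(j)}=\lfloor D/w_j\rfloor-(k+1)m$.

The \emph{rounded network} $\mathcal N_j$ has graph $G_j$, travel times $\lfloor\tau_e/w_j\rfloor$ and horizon $T^{(j)}$. Its capacities are
\[
u^j_e=w_ju_e/k\quad\text{for slow edges},\qquad u^j_e=2w_ju_e/k\quad\text{for all other edges}.
\]
If $T^{(j)}\le0$, it only admits the zero flow. The score of a flow $x$ in $\mathcal N_j$ is
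\[
\Phi^j_z(x)=|x|-x(z)+x\bigl[(T-\Delta_z)^{(j)}\bigr].
\]

\head{Easy and Critical Edges}
Flow scores for $z$ by avoiding it or by arriving early. Accordingly, the two \emph{options} of $z$ in class $j$ are the pairs $(G_j-z,\,T)$ and $(G_j,\,T-\Delta_z)$ of a graph and a deadline. Let $\dist_H$ be the $s$-$d$-distance in a graph $H$ with respect to $\tau$. An uncertain edge $z$ is \emph{easy} if, in some class $j$, one of its options $(H,D)$ satisfies
\begin{equation}\label{eq:easy}
R^j\,(D-\dist_H)\ge kmF .
\end{equation}
Otherwise it is \emph{critical}. This can be decided by shortest path computations.

We consider the following problem. Its variables are nominally feasible flows $x^j$ in the networks $\mathcal N_j$, which may wait and repeat vertices.
\begin{align*}
\min\quad&\sum_j\sum_e x^j(e)\tag{P}\label{P}\\
\text{s.t.}\quad&\sum_j\Phi^j_z(x^j)\ge(1-1/k)F\qquad\text{for all critical }z,\\
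&\sum_j|x^j|\le mF .
\end{align*}
The next three lemmas show that \eqref{P} is feasible for every attainable target, that it can be solved efficiently, and that its solution can be carried back to the original network.

\begin{lemma}\label{lem:exist}
If $F\le\OPT'$, then \eqref{P} is feasible.
\end{lemma}

\begin{proof}
Let $x$ be a nominally feasible path flow with all scores at least $F$. A unit of flow on a simple path scores $0$, $1$ or $2$. For each uncertain edge, select a part of $x$ of amount at most $F$ whose score for this edge is at least $F$. Keep only the pointwise maximum of these parts. We may thus assume $|x|\le mF$.

If the lowest level on a path is $\ell$, assign a $1/k$-fraction of its flow to each of the classes $\ell-k+1,\dots,\ell$. This gives $x=\sum_jx_j$. The flow $x_j$ stays in $G_j$ and has loads at most $u_e/k$, and each of its paths contains an edge that is slow in class $j$.

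Fix a class $j$, write $w=w_j$, and let $S=((k+1)m+1)w\le3kmw$. We make almost all of $x_j$ arrive $S$ time units earlier. For a slow edge $e$, put
\[
\delta_e=Su_e/k\le3mg .
\]
Consider the flow in $x_j$ whose \emph{last} slow edge is $e$. Arrange it along an interval $[0,A)$ in the order in which it enters $e$. Each entry time occupies a half-open subinterval of length at most $u_e/k$. Hence the flow at position $p+\delta_e$ enters $e$ at least $S$ time units after the flow at position $p$.

For $0\le p<A-\delta_e$, follow the timed walk at position $p$ up to and including $e$. Then continue with the part after $e$ of the timed walk at position $p+\delta_e$, executed $S$ time units earlier. The result is a timed walk, which may wait at the head of $e$. It arrives at least $S$ time units before the walk at position $p+\delta_e$.

Let $y$ be the flow obtained by doing this for all slow edges, and let $\delta^j$ be the sum of their values $\delta_e$. Each initial part and each final part is used at most once, and final parts contain no slow edge. Therefore:
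\begin{itemize}
\item $|y|\le|x_j|$, and $y(e)\le x_j(e)$ for all edges $e$;
\item the loads of $y$ are at most $u_e/k$ on slow edges and at most $2u_e/k$ on all other edges;
\item all of $y$ arrives before $T-S$, and $y[D-S]\ge x_j[D]-\delta^j$ for every $D$.
\end{itemize}
Replace every entry time $t$ in $y$ by $\lfloor t/w\rfloor$. Since $\lfloor(t+\tau_e)/w\rfloor\ge\lfloor t/w\rfloor+\lfloor\tau_e/w\rfloor$, this yields timed walks for the rounded travel times. An arrival before $D-S$ becomes an arrival before $D^{(j)}$, and each rounded time collects $w$ original times. We obtain a nominally feasible flow $x^j$ in $\mathcal N_j$. Applying the third property with $D=T$ and $D=T-\Delta_z$ gives
\[
\Phi^j_z(x^j)\ge\Phi_z(x_j)-2\delta^j .
\]
Every edge is slow in $k$ classes, so $\sum_j\delta^j\le km\cdot3mg=F/(2k)$. The constraints of \eqref{P} follow by summing over $j$.
\end{proof}

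\begin{lemma}\label{lem:solve}
For fixed $k$, one can decide in polynomial time whether \eqref{P} is feasible. If it is, one can compute a solution that consists of polynomially many straight simple paths.
\end{lemma}

\begin{proof}
Let $C=12k^3m^3R^k$. Consider a class $j$ and an option $(H,D)$ of a critical edge in this class. Write $\rho(v)$ for the distance from $s$ to $v$ in $H$ with respect to the rounded travel times. Call a pair $(v,t)$ \emph{relevant} in class $j$ if $\rho(v)\le t\le\rho(v)+C$ for at least one such option. There are at most $2m(C+1)$ relevant pairs per vertex and class.

\claim{A timed walk in $\mathcal N_j$ with positive score for a critical edge visits only relevant pairs.}
For one of the two options $(H,D)$ of this edge, the walk stays in $H$ and arrives before $D^{(j)}$. Suppose it is at $v$ at time $t$. Then $t\ge\rho(v)$. The rest of the walk takes time at least $\rho(d)-\rho(v)$, so $t-\rho(v)\le D^{(j)}-\rho(d)$. Rounding shortens a simple path by at most $mw_j$ original time units, so $\rho(d)\ge\dist_H/w_j-m$. Since \eqref{eq:easy} is violated,
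\[
D^{(j)}-\rho(d)\le\frac{D-\dist_H}{w_j}<\frac{kmF}{R^jw_j}\le\frac{2kmFR^k}{g}=C .
\]
This proves the claim.

Restrict the time-expanded network of each $\mathcal N_j$ to the relevant pairs, and write \eqref{P} in terms of static edge flows in these networks. This is a linear program of polynomial size. Each of its solutions decomposes into straight walks and cycles. Deleting the cycles gives a solution of \eqref{P} with no larger objective value.

Conversely, take any solution of \eqref{P}. Apply Lemma~\ref{lem:wait} in each class to the scores, to $-|x^j|$ and to $-\sum_ex^j(e)$. Then delete every walk that has no positive score for any critical edge. No constraint is violated, and the objective does not increase. By the claim, the result is a solution of the linear program.

Hence an optimal solution of the linear program yields an optimal solution of \eqref{P} on polynomially many straight walks. Suppose one of these walks repeats a vertex. Replace the closed subwalk by waiting at that vertex. This increases no load, decreases no score, and strictly decreases the objective, a contradiction.
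\end{proof}

\begin{lemma}\label{lem:back}
Given a solution as in Lemma~\ref{lem:solve}, one can compute in polynomial time a path flow in the original network with all scores at least $(1-1/k)F$ and all nominal loads at most $(1+7/k)u_e$. It consists of polynomially many triples.
\end{lemma}

\begin{proof}
Suppose class $j$ dispatches an amount $\xi$ along a path $P$ at the rounded time $\theta$, and write $w=w_j$. In the original network, we feed $P$ at rate $\xi/(kmw)$ during $[\theta w,\theta w+kmw)$.

The true length of $P$ exceeds $w$ times its rounded length by less than $mw$. So if the rounded arrival time is less than $D^{(j)}$, all of this flow arrives before $(D^{(j)}+(k+1)m)w\le D$. Thus the new flow arrives before $T$, and its score for each critical edge is at least $(1-1/k)F$.

For each easy edge, take a class $j$ and an option $(H,D)$ satisfying \eqref{eq:easy}. Send $F$ units along a shortest path in $H$, spread evenly over the dispatch times in $[0,D-\dist_H)$. This gives score at least $F$. The rate is at most $R^j/(km)$, which is at most $u_e/(km)$ for each edge $e$ of $H$. Together, the easy edges therefore add a load of at most $u_e/k$. Simple paths never have negative scores, so all scores are as claimed.

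It remains to bound the load that class $j$ puts on an edge $e$ at a time $t$. Flow that enters $e$ at the rounded time $t'$ now does so within $[t'w,t'w+(k+1)mw)$. At most $(k+1)m$ values of $t'$ contribute at time $t$. Hence the load is at most
\begin{equation}\label{eq:load1}
\frac{(k+1)m\,u^j_e}{kmw}=\Bigl(1+\frac1k\Bigr)\frac{u^j_e}{w}.
\end{equation}
Since $|x^j|\le mF$, it is also at most
\begin{equation}\label{eq:load2}
\frac{mF}{kmw}\le\frac{2FR^{j+k}}{kg}=\frac{R^{j+k+1}}{2k}.
\end{equation}
Let $\ell$ be the level of $e$. Only classes $j\le\ell$ use $e$. By \eqref{eq:load1}, the $k$ classes in which $e$ is slow contribute at most $(1+1/k)u_e$ together, and class $\ell-k$ contributes at most $4u_e/k$. By \eqref{eq:load2}, the classes $j\le\ell-k-1$ contribute a geometric sum of at most $R^\ell/k\le u_e/k$. Adding the load from the easy edges gives $(1+7/k)u_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
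Try all targets $F=(N/m)(1+1/k)^i$ with $i\ge0$ and $F\le2T\sum_eu_e$. There are polynomially many, and the upper limit is at least $\OPT'$. If \eqref{P} is infeasible for all of them, then $\OPT'=0$ by Lemma~\ref{lem:exist}, and we return the zero flow.

Otherwise, take the largest target for which \eqref{P} is feasible. By Lemma~\ref{lem:exist}, it satisfies $F\ge(1-1/k)\OPT'$. Apply Lemmas~\ref{lem:solve} and~\ref{lem:back}, and divide the resulting flow by $1+7/k$. This gives a nominally feasible path flow whose scores are all at least
\[
\frac{(1-1/k)^2}{1+7/k}\,\OPT'\ge\Bigl(1-\frac9k\Bigr)\OPT' .
\]
For $k$ sufficiently large in terms of $\eps$, Lemma~\ref{lem:score} gives both guarantees. The running time is $(km)^{O(k)}$ times a polynomial in the input size.
\end{proof}

\section{Open Problems}\label{sec:open}

We have located the boundary of constant-factor approximability between one and two disruptions. The best factors on either side remain to be determined.

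For $\Gamma=1$, the factor four arises only in Lemma~\ref{lem:score}. One factor two protects against collisions of delayed and undelayed flow, and the other makes the objective linear. We do not know whether arbitrary delays admit an approximation scheme. For failures, the running time is exponential in $1/\eps$, and it is open whether a fully polynomial scheme exists.

For $\Gamma=2$, there is a wide gap between Theorem~\ref{thm:two} and the $O(m^2)$-approximation from Section~\ref{sec:model}. Is there a polylogarithmic approximation, or even a constant one in acyclic networks? More generally, it would be interesting to find the smallest $\Gamma$ for which the conclusion of Theorem~\ref{thm:ten} holds.

Finally, Theorem~\ref{thm:alg} shows that solutions of polynomial size come within a constant factor of the optimum when $\Gamma=1$. For larger fixed $\Gamma$, our hardness results concern the computation of good solutions and leave open whether small ones always exist.

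\end{document}
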